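\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{notation}[Prop]{Notation}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\cin}{cin}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Algebra of dimension theory without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all possible dimensions of finite products of separable metrizable
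spaces. For compacta these dimensions are governed by Bockstein's formulae.
Without compactness, monotonicity and the product inequality are the only
constraints:

1. A sequence $d_1,d_2,\dots$ in $\{0,1,\dots,\infty\}$ is of the form
$d_n=\dim X^n$ if and only if it is nondecreasing and $d_{m+n}\le d_m+d_n$.

2. The same two conditions characterize the dimensions of all finite products
formed from a countable family of spaces.

The spaces can be chosen so that, for each product, the covering dimension
equals the cohomological dimension with any nontrivial coefficients. The main
step is a lower bound for the cohomological dimension of the complement of
countably many planes in a product of Euclidean spaces, where the equations of
each plane involve only some of the factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}\label{notation}
All spaces are separable and metrizable, and factors of products are nonempty.
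We put $\N=\{0,1,2,\dots\}$, and $\cont$ is the cardinality of $\R$.
The letter $G$ denotes a nontrivial Abelian group. Cohomology is
Alexander--Spanier (equivalently, \v Cech) cohomology with coefficients in $G$.
The {\bf cohomological dimension} $\dim_GX$ is the supremum of those $k$ for
which $H^k(X,A)\ne0$ for some closed $A\subset X$.
\end{notation}

The object studied in this paper is the following function.

\begin{Def}\label{prodfun}
Let $I$ be a countable set and let $\N^{(I)}$ be the monoid of finitely
supported functions $n\colon I\to\N$. For a family of spaces
$X=\{X_i\}_{i\in I}$ put $X^n=\prod_{i\in I}X_i^{n(i)}$.
The {\bf product function} of the family is $n\mapsto\dim X^n$.
\end{Def}

For finite-dimensional compacta, product functions are completely understood.
Bockstein's formulae compute them from the cohomological dimensions of the
factors, and Dranishnikov's Realization Theorem says which cohomological
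dimensions occur (see \cite{Ku}, \cite{D}). Dydak \cite{Dy} derived this
theory from an algebra of graded groups. In his language, the compacta form an
algebra with the valuation $-\dim$, and its quotient, the Kuzminov Algebra,
embeds in the dimension algebra of graded groups. The resulting laws are rigid.
For instance, if $X$ is a compactum of dimension $k$, then either
$\dim X^n=kn$ for all $n\ge1$, or $\dim X^n=(k-1)n+1$ for all $n\ge 1$.
Parts of the theory survive when one of two factors is compact
(see \cite{DD}).

For non-compact factors the literature consists of examples. Erd\H os' space
\cite{Er} and its square are both one-dimensional. Anderson and Keisler
\cite{AK} found, for each $k$, a space all of whose powers are $k$-dimensional.
Kulesza \cite{K1} found, for $1\le k\le l$, complete spaces with $\dim X=k$ and
$\dim X^\omega=l$. In \cite{K2} he took up the problem of which sequences
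$(\dim X^n)_{n\ge1}$ occur. He realized many of them, including
$(4,4,6,6,7,8,9,\dots)$ and a sequence starting with $1,1,2$. To our knowledge,
no characterization has been given, even for the powers of one space.

Our main result solves this problem, for arbitrary countable families
(see \ref{necessary} and \ref{main}).

\medskip
\noindent{\bf Realization Theorem.}
{\it A function $d\colon\N^{(I)}\to\N\cup\{\infty\}$ is the product function of
a family of separable metrizable spaces if and only if $d(0)=0$ and
$$d(n)\le d(n+n')\le d(n)+d(n')\quad\text{for all }n,n'.$$
In that case the family can be chosen so that $\dim_GX^n=d(n)$ for all $n$ and
all $G\ne0$.}
\medskip

Thus the dimension of $X^n$ can stay equal to $k$ for as long as we wish and
then double. It can grow like $\log n$, or at an irrational linear rate.
The cohomological dimensions of all proper subproducts impose, in general, only
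the two obvious bounds on the dimension of a product. The proof uses no
set-theoretic axioms beyond ZFC.

We will need two groups of classical facts.

\begin{Thm}[see \cite{En}, Chapter 1]\label{classical}\leavevmode

1. $\dim A\le\dim X$ for $A\subset X$, and $\dim(X\times Y)\le\dim X+\dim Y$.

2. A countable union of $F_\sigma$-subsets of dimension at most $k$ has
dimension at most $k$.

3. The set of points of $\R^D$ with at most $k$ rational coordinates has
dimension at most $k$.
\end{Thm}

Write $C^*(Y)$ for the Alexander--Spanier cochains of $Y$ modulo the locally
zero ones, and $C^*(Y,A)$ for the kernel of $C^*(Y)\to C^*(A)$.

\begin{Thm}[see \cite{Sp}, Chapter 6, and \cite{B}]\label{cohomology}
Let $Y$ be a space.

1. $U\mapsto C^*(U)$ is a resolution of the constant sheaf $G$ on $Y$ by flabby
sheaves.

2. Cohomology is homotopy invariant. If $B\subset\R^k$ is an open ball centered
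at $0$, then the cup product with an integral generator of
$H^k(\R^k,\R^k\setminus0)$ is an isomorphism
$H^q(Y\times B)\to H^{q+k}(Y\times(B,B\setminus0))$.

3. For every $A\subset Y$, the group $H^q(A)$ is the direct limit of the groups
$H^q(W)$ over the open neighborhoods $W$ of $A$.

4. $\dim_GY\le\dim Y$.
\end{Thm}

The upper bounds in our construction come from the method of Anderson and
Keisler \cite{AK}: points are chosen by transfinite induction so that their
tuples avoid countably many planes. The new ingredient is the matching lower
bound, Theorem \ref{essential}. Its prototype is Sitnikov's example \cite{Si},
where countably many disjoint graphs are removed from $\R^3$ and the complement
stays two-dimensional by Sierpi\'nski's theorem on continua. The planes we
remove have different dimensions and intersect one another, so that argument is
not available. We arrange the partial complements into a cube and estimate the
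connectivity of its total complex. Estimates of this kind are familiar from
higher excision in homotopy theory (see \cite{G}). Here the estimate is made
for sheaves, which allows the Baire Theorem to reduce it to one plane at a time.

\section{Subadditive functions}

\begin{Def}\label{admissible}
A function $d\colon\N^{(I)}\to\N\cup\{\infty\}$ is {\bf admissible} if
$d(0)=0$ and $d(n)\le d(n+n')\le d(n)+d(n')$ for all $n,n'$.
\end{Def}

\begin{Prop}\label{necessary}
Every product function is admissible.
\end{Prop}

\begin{proof}
$X^0$ is a point, and $X^n$ embeds in $X^{n+n'}=X^n\times X^{n'}$. Apply Part 1
of \ref{classical}.
\end{proof}

Here are three sources of admissible functions.

\medskip
\centerline{\bf Concave functions}
Let $I$ be a point and let $f\colon[0,\infty)\to[0,\infty)$ be concave and
nondecreasing, with $f(0)=0$. Put $d(n)=\lceil f(n)\rceil$.

\medskip
\centerline{\bf Jumps}
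Let $\mathcal D\subset\N^{(I)}$ be closed under decreasing coordinates, and let
$k\ge1$. For $n\ne0$ put $d(n)=k$ if $n\in\mathcal D$, and $d(n)=2k$ otherwise.

\medskip
\centerline{\bf Chromatic numbers}
Let $I$ be the vertex set of a simple graph. Let $d(n)$ be the chromatic number
of the subgraph induced on the support of $n$.

\medskip
The lower bound will use only the following finite version of
\ref{admissible}.

\begin{Def}\label{weight}
A {\bf weight} on a finite set $M$ is a function $w\colon2^M\to\N$ such that
$w(\emptyset)=0$ and $w(A\cup B)\le w(A)+w(B)$ for all $A,B\subset M$.
\end{Def}

\section{Connectivity of complexes of sheaves}

In this section $P$ is a finite-dimensional Euclidean space. A {\bf complex}
means a bounded below cochain complex of flabby sheaves of Abelian groups on
$P$. If $\cS$ is a complex, then $\cH^q(\cS)$ are its cohomology sheaves.
For closed $D\subset P$, the complex $\Gamma_D\cS$ consists of the sections
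supported in $D$.

We borrow the name of the following index from the analogous index of graded
groups in \cite{Dy}.

\begin{Def}\label{cin}
The {\bf connectivity index} $\cin(\cS)$ is the supremum of those $k$ for which
$\cH^q(\cS)=0$ for all $q<k$.
\end{Def}

\begin{Lem}\label{lowest}
Suppose $\cin(\cS)\ge k$, $D$ is closed, and $U$ is open. Then
$H^q(\Gamma_D\cS(U))=0$ for $q<k$, and $H^k(\Gamma_D\cS(U))$ is naturally the
group of sections of $\cH^k(\cS)$ over $U$ supported in $D$.
\end{Lem}

\begin{proof}
Flabby sheaves are acyclic for sections with closed supports. Hence there is a
spectral sequence with $E_2^{p,q}=H^p_{D\cap U}(U;\cH^q(\cS))$ converging to
$H^{p+q}(\Gamma_D\cS(U))$. Its terms vanish if $p<0$ or $q<k$.
\end{proof}

\begin{Lem}\label{baire}
Let $\cF$ be a countable family of closed subsets of $P$. Suppose the stalks of
$\cS$ are acyclic at all points outside $\bigcup\cF$. If
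$\cin(\Gamma_D\cS)\ge k$ for every $D\in\cF$, then $\cin(\cS)\ge k$.
\end{Lem}

\begin{proof}
Suppose $r=\cin(\cS)<k$. Choose a nonzero section $s$ of $\cH^r(\cS)$ over an
open set $U$. Its support is nonempty, closed in $U$, and contained in
$\bigcup\cF$. By the Baire Theorem we may shrink $U$ so that the support is
still nonempty and lies in a single $D\in\cF$. By \ref{lowest}, the germ of $s$
at a point of its support gives a nonzero element in a stalk of
$\cH^r(\Gamma_D\cS)$. This contradicts $\cin(\Gamma_D\cS)\ge k$.
\end{proof}

\begin{Def}\label{CZ}
For an arbitrary subset $Z\subset P$, let $\cC_Z$ be the complex given by
$\cC_Z(U)=C^*(U\cap Z)$.
\end{Def}

An inclusion $Z'\subset Z$ induces a restriction map $\cC_Z\to\cC_{Z'}$.
At points of $Z$ the stalk of $\cC_Z$ is a resolution of $G$. Also
$$\Gamma_D\cC_Z(U)=C^*\bigl(U\cap Z,\,(U\cap Z)\setminus D\bigr).$$
In particular, $\Gamma_D\cC_Z=0$ if $D\cap Z=\emptyset$.

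\begin{Lem}\label{thom}
Let $F\subset P$ be an affine subspace of codimension $k$, and let $V$ be a
linear subspace complementary to the direction of $F$. For all $Z\subset P$ with
$Z+V=Z$ there are chain maps $\cC_Z\to\Gamma_F\cC_Z$ of degree $k$ which commute
with restrictions and induce isomorphisms on the cohomology of stalks at all
points of $F$.
\end{Lem}

\begin{proof}
Identify $P$ with $F\times V$ by addition. Choose an integral cocycle
representing a generator of $H^k(V,V\setminus0)$ and pull it back to a cocycle
$\tau$ on $P$. It vanishes on $P\setminus F$, so $\varphi\mapsto\varphi\cup\tau$
is a chain map $\cC_Z\to\Gamma_F\cC_Z$ commuting with restrictions.

Points of $F$ have arbitrarily small neighborhoods $U=O\times B$, where $O$ is
open in $F$ and $B\subset V$ is a ball centered at $0$. For such $U$,
$$\bigl(U\cap Z,\,(U\cap Z)\setminus F\bigr)=(O\cap Z)\times(B,B\setminus0).$$
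Apply Part 2 of \ref{cohomology}.
\end{proof}

\section{Cubes of complements of planes}\label{cubes}

\begin{notation}\label{setting}
In Sections \ref{cubes} and \ref{large}, $M$ is a nonempty finite set and $w$ is
a weight on $M$. We put $c=w(M)$ and fix $N>c$. For $s\in M$, $P_s$ is a copy of
$\R^N$, and $P=\prod_{s\in M}P_s$. Each $P_s$ is also regarded as a linear
subspace of $P$.
\end{notation}

\begin{Def}\label{plane}
Let $\emptyset\ne T\subset M$. A {\bf $w$-plane of type $T$} is a fiber of a map
$$P\to\R^{w(T)+1},\qquad x\mapsto\sum_{s\in T}\ell_s(x_s),$$
where every $\ell_s\colon P_s\to\R^{w(T)+1}$ is linear and surjective.
\end{Def}

Fix a countable family $\cF$ of $w$-planes, each with a specified type. We make
no assumption about their mutual position. For $A\subset M$, let $\cF_A$ consist
of the planes in $\cF$ whose types are contained in $A$, and put
$$Z_A=P\setminus\bigcup\cF_A.$$
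Then $Z_\emptyset=P$, and $Z_A\subset Z_B$ for $B\subset A$. Moreover,
\begin{equation}\label{invariance}
Z_A+P_s=Z_A\quad\text{for }s\notin A.
\end{equation}

Recall that a cube $Q$ of complexes, with vertices $Q_B$ for
$S\subset B\subset A$ and commuting maps $Q_B\to Q_{B'}$ for $B\subset B'$, has a
{\bf total complex} $\Tot Q$. This is the mapping cone iterated over all the
directions of the cube. It is the direct sum of the $Q_B$, where $Q_B^q$ is
placed in degree $q-|A\setminus B|$.

\begin{Def}\label{N}
For $S\subset A\subset M$, let $\cN(S,A)$ be the total complex of the cube
$B\mapsto\cC_{Z_B}$, where $S\subset B\subset A$. Put
$\cN(A)=\cN(\emptyset,A)$.
\end{Def}

For $s\in A\setminus S$, the complex $\cN(S,A)$ is the cone of the map between
the two faces of the cube in direction $s$. So we have an exact triangle
\begin{equation}\label{triangle}
\cN(S,A\setminus s)\to\cN(S\cup s,A)\to\cN(S,A)\xrightarrow{+1}.
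\end{equation}
It stays exact after applying $\Gamma_F$, since $\Gamma_F$ commutes with cones.

\begin{Lem}\label{gain}
Let $F$ be a $w$-plane of type $T$, and let $B\subset M$ be a set which does not
contain $T$. Then
$$\cin(\Gamma_F\cN(B))\ge\cin(\cN(B))+w(T)+1.$$
\end{Lem}

\begin{proof}
Choose $s\in T\setminus B$. Since $\ell_s$ is surjective, there is a subspace
$V\subset P_s$ which it maps isomorphically onto $\R^{w(T)+1}$. This $V$ is
complementary to the direction of $F$. By \eqref{invariance}, $Z_{B'}+V=Z_{B'}$
for all $B'\subset B$.

The maps of \ref{thom} therefore form a map of cubes. They induce a map
$\cN(B)\to\Gamma_F\cN(B)$ of degree $w(T)+1$, which by the Five Lemma is an
isomorphism on the cohomology of stalks at points of $F$. At all other points
the stalks of $\Gamma_F\cN(B)$ are zero.
\end{proof}

\begin{Thm}\label{connectivity}
$\cin(\cN(A))\ge w(A)$ for every $A\subset M$.
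\end{Thm}

\begin{proof}
We use induction on $|A|$. The case $A=\emptyset$ is clear, as
$\cN(\emptyset)=\cC_P$. Let $A\ne\emptyset$.

A point of $Z_A$ belongs to $Z_B$ for all $B\subset A$. At such a point all the
maps of the cube are isomorphisms on the cohomology of stalks, so the stalk of
$\cN(A)$ is acyclic. By \ref{baire} it suffices to show that
$\cin(\Gamma_F\cN(A))\ge w(A)$ for each $F\in\cF_A$. Fix $F$ and let
$T\subset A$ be its type.

\smallskip
Claim 1. {\it If $S\subset B\subsetneq A$ and $(B\setminus S)\cup T=A$, then
$$\cin(\Gamma_F\cN(S,B))\ge w(A)+1.$$}

We use induction on $|S|$. Let $S=\emptyset$. Since $B\cup T=A$ and $B\ne A$,
the set $B$ does not contain $T$. By \ref{gain}, the inductive hypothesis of the
theorem, and subadditivity of $w$,
$$\cin(\Gamma_F\cN(B))\ge w(B)+w(T)+1\ge w(A)+1.$$
If $S=S'\cup s$ with $s\notin S'$, consider the triangle
$$\cN(S',B\setminus s)\to\cN(S,B)\to\cN(S',B)\xrightarrow{+1}.$$
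The pairs $(S',B\setminus s)$ and $(S',B)$ both satisfy the hypotheses of the
claim. Apply $\Gamma_F$ and use the long exact sequence of cohomology sheaves.
This proves Claim 1.

\smallskip
Claim 2. {\it If $S\subset T$, then $\cin(\Gamma_F\cN(S,A))\ge w(A)$.}

\smallskip
We use downward induction on $S$. If $B\supset T$, then $Z_B$ misses $F$. Hence
$\Gamma_F\cN(T,A)=0$, which settles the case $S=T$. Otherwise choose
$s\in T\setminus S$ and apply $\Gamma_F$ to \eqref{triangle}. The first term has
connectivity index at least $w(A)+1$, by Claim 1. The second has connectivity
index at least $w(A)$, by induction. So the third has connectivity index at
least $w(A)$. This proves Claim 2.

\smallskip
The case $S=\emptyset$ of Claim 2 is the required inequality.
\end{proof}

\section{Large sets and cohomological dimension}\label{large}

Keep Notation \ref{setting}. Choose a linear map $\lambda\colon P\to\R^c$ whose
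restriction to each $P_s$ is surjective. Put
$$E_0=\{v\in\R^c: |v|>1\},\qquad E=\lambda^{-1}(E_0).$$
Then $H^c(\R^c,E_0)\cong G$. This includes the case $c=0$, in which $E_0$ is
empty.

\begin{Thm}\label{essential}
If $Z$ is the complement in $P$ of countably many $w$-planes, then
$$\lambda^*\colon H^c(\R^c,E_0)\to H^c(Z,Z\cap E)$$
is a monomorphism.
\end{Thm}

\begin{proof}
Use the notation of Section \ref{cubes} for the given planes, so that $Z=Z_M$.
For a cube $Q$ of cochain complexes indexed by the subsets of $M$, write
$\Tot Q$ as the cone of a map
$$\varepsilon_Q\colon L(Q)\to Q_M.$$
Here $L(Q)$ is the quotient $\Tot Q/Q_M$ with all degrees raised by one. It
depends only on the vertices $Q_B$ with $B\ne M$, and on the maps between them.
If a map is a cohomology isomorphism on each of these vertices, then it induces
a cohomology isomorphism on $L$.

Let $Q^0$ be the constant cube with value $C^*(\R^c,E_0)$, and let
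$Q_B=C^*(Z_B,Z_B\cap E)$. The map $\lambda^*\colon Q^0\to Q$ gives a commutative
square
$$\begin{array}{ccc}
H^c(L(Q^0))&\xrightarrow{\ \varepsilon_{Q^0}\ }&H^c(\R^c,E_0)\\[2pt]
{\scriptstyle\alpha}\big\downarrow\ \ &&\ \ \big\downarrow{\scriptstyle\lambda^*}\\[2pt]
H^c(L(Q))&\xrightarrow{\ \varepsilon_{Q}\ }&H^c(Z,Z\cap E).
\end{array}$$
The top arrow is an isomorphism, because the total complex of a constant cube is
acyclic.

The bottom arrow is a monomorphism. Indeed, $\Tot Q=\Gamma_D\cN(M)(P)$ for
$D=P\setminus E$, so $H^{c-1}(\Tot Q)=0$ by \ref{connectivity} and \ref{lowest}.

It remains to see that $\alpha$ is a monomorphism. The set $Z$ is nonempty by
the Baire Theorem. Choose $y\in Z$, and for $B\ne M$ put
$$Y_B=y+\sum_{s\notin B}P_s,\qquad Q'_B=C^*(Y_B,Y_B\cap E).$$
By \eqref{invariance}, $Y_B\subset Z_B$. Also $Y_{B'}\subset Y_B$ for
$B\subset B'$. Hence restriction gives a map $L(Q)\to L(Q')$. Each $Y_B$ contains
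a translate of some $P_s$, so $\lambda|Y_B$ is an affine surjection onto $\R^c$.
It is therefore a homotopy equivalence of pairs
$(Y_B,Y_B\cap E)\to(\R^c,E_0)$. It follows that the composition
$L(Q^0)\to L(Q)\to L(Q')$ is a cohomology isomorphism. So $\alpha$ is a
monomorphism.
\end{proof}

\begin{Def}\label{largedef}
A closed subset of $P$ is {\bf $w$-large} if it cannot be covered by countably
many $w$-planes.
\end{Def}

Note that $P$ itself is $w$-large.

\begin{Cor}\label{lower}
If $X\subset P$ meets every $w$-large set, then $\dim_GX\ge w(M)$ for all
$G\ne0$.
\end{Cor}

\begin{proof}
Let $\bar E_0=\{v\in\R^c:|v|\ge1\}$ and $\bar E=\lambda^{-1}(\bar E_0)$. Choose a
nonzero $u\in H^c(\R^c,\bar E_0)$. Its restriction to $(\R^c,E_0)$ is nonzero.
We show that $\lambda^*u$ is nonzero in $H^c(X,X\cap\bar E)$.

Let $W$ range over the open neighborhoods of $X$ in $P$. Every open neighborhood
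$O$ of $X\cap\bar E$ in $\bar E$ is of the form $W\cap\bar E$, with
$W=O\cup(P\setminus\bar E)$. By Part 3 of \ref{cohomology} and the Five Lemma,
$$H^c(X,X\cap\bar E)=\varinjlim H^c(W,W\cap\bar E).$$
So if $\lambda^*u$ vanishes on $(X,X\cap\bar E)$, then it vanishes on some
$(W,W\cap\bar E)$. The closed set $P\setminus W$ misses $X$, so it is not
$w$-large. Hence $W$ contains the complement $Z$ of countably many $w$-planes.
Then $\lambda^*u$ vanishes on $(Z,Z\cap E)$, contrary to \ref{essential}.
\end{proof}

The next lemma removes any need for the Continuum Hypothesis. Its proof is the
usual construction of a perfect independent set (compare \cite{My}).

\begin{Lem}\label{perfect}
Let $K\subset P$ be closed, and let $f_1,f_2,\dots$ be continuous maps from $P$
to Euclidean spaces. If $K$ cannot be covered by countably many fibers of these
maps, then it cannot be covered by fewer than $\cont$ of their fibers.
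\end{Lem}

\begin{proof}
Let $O$ be the union of all relatively open subsets of $K$ which can be covered
by countably many fibers. By the Lindel\"of property $O$ can be so covered.
Hence the closed set $K'=K\setminus O$ is nonempty. No $f_j$ is constant on a
nonempty relatively open set $U\cap K'$, for otherwise $U\cap K$ would be
contained in $O$.

Consequently, any two nonempty open subsets of $K'$ can be shrunk to nonempty
open subsets whose closures have disjoint images under a given $f_j$. Using this
finitely many times at each level, build a Cantor scheme of open subsets of
$K'$, with diameters tending to $0$, such that the closures of different sets of
level $k$ have disjoint images under each of $f_1,\dots,f_k$. Every $f_j$ is
injective on the resulting Cantor set. So each fiber contains at most one of its
$\cont$ points.
\end{proof}

\section{Realization of admissible functions}

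For each $D\ge1$ we use on $\R^D$ the linear forms
$$\ell_a(t_1,\dots,t_D)=\sum_{b=1}^D\frac{t_b}{a+b},\qquad 1\le a\le D.$$
By Cauchy's determinant formula, every square submatrix of the matrix of
coefficients is invertible. In particular, the $\ell_a$ form a coordinate
system.

\begin{Def}\label{bad}
Let $k\in\N\cup\{\infty\}$. A point $t\in\R^D$ is {\bf $k$-bad} if more than $k$
of the numbers $\ell_a(t)$ are rational.
\end{Def}

By Part 3 of \ref{classical}, a set without $k$-bad points has dimension at
most $k$.

\begin{Thm}[Realization Theorem]\label{main}
For every admissible function $d\colon\N^{(I)}\to\N\cup\{\infty\}$ there are
separable metrizable spaces $X_i$, $i\in I$, such that
$$\dim X^n=\dim_GX^n=d(n)$$
for all $n\in\N^{(I)}$ and all $G\ne0$. If $d\le k<\infty$, then the $X_i$ can be
taken in $\R^{k+1}$.
\end{Thm}

\begin{proof}
{\it Step 1: the ambient spaces.}
A {\bf block} is a pair $\beta=(n,c)$ with $0\ne n\in\N^{(I)}$, $c\in\N$, and
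$c\le d(n)$. There are countably many blocks. Choose pairwise disjoint finite
sets $M_\beta$, whose elements we call {\bf slots}. Color the slots by elements
of $I$, so that $M_{(n,c)}$ has exactly $n(i)$ slots of color $i$.

If $\sigma$ is a finite set or sequence of slots, let $d(\sigma)$ be the value of
$d$ on the element of $\N^{(I)}$ which counts the colors of $\sigma$ with
multiplicities. For $\beta=(n,c)$ and $T\subset M_\beta$ put
$$w_\beta(T)=\min(c,d(T)).$$
Since $d$ is admissible, $w_\beta$ is a weight, and $w_\beta(M_\beta)=c$.

For $s\in M_\beta$ let $P_s$ be a copy of $\R^{c+1}$. These copies are pairwise
disjoint. Put $P_\beta=\prod_{s\in M_\beta}P_s$. Sections \ref{cubes} and
\ref{large} apply to $P_\beta$ and $w_\beta$, with $N=c+1$.

For a sequence $\sigma=(s_1,\dots,s_r)$ of slots, possibly from different blocks
and with repetitions, identify $P_{s_1}\times\dots\times P_{s_r}$ with $\R^D$ by
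listing the coordinates in order. Call a tuple in this product {\bf forbidden}
if its $r$ entries are pairwise distinct and it is $d(\sigma)$-bad.

\smallskip
{\it Step 2: the choice of points.}
We construct sets $X_s\subset P_s$ with the following properties.

\smallskip
a. No forbidden tuple has all its entries in $\bigcup_sX_s$.

b. For each block $\beta$, the set $\prod_{s\in M_\beta}X_s$ meets every
$w_\beta$-large subset of $P_\beta$.

\smallskip
List all pairs $(\beta,K)$, where $K\subset P_\beta$ is $w_\beta$-large, in a
transfinite sequence of length at most $\cont$. At the stage corresponding to
$(\beta,K)$ we choose a point $x=(x_s)_{s\in M_\beta}\in K$ and put $x_s$ into
$X_s$ for every $s\in M_\beta$. This ensures b. Call the points chosen at earlier
stages {\it old}. There are fewer than $\cont$ of them. By induction, no
forbidden tuple consists of old points. We must choose $x$ so that no forbidden
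tuple appears.

A forbidden tuple appearing at this stage has the following form. It belongs to
some sequence of slots $\sigma$. For a nonempty set $T\subset M_\beta$, each
$x_s$ with $s\in T$ occupies exactly one position. All remaining positions are
occupied by old points. Finally, $d(\sigma)$ is finite, and the tuple satisfies
$d(\sigma)+1$ equations $\ell_a=q_a$, with distinct indices $a$ and rational
numbers $q_a$.

Fix all these data except $x$. Monotonicity of $d$ gives
$$d(\sigma)\ge d(T)\ge w_\beta(T).$$
Keep $w_\beta(T)+1$ of the equations, and move the terms containing old points to
the right-hand side. We obtain a system of linear equations in the variables
$x_s$, $s\in T$. The coefficients of each $x_s$ form a
$(w_\beta(T)+1)\times(c+1)$ submatrix of the Cauchy matrix. This submatrix has
rank $w_\beta(T)+1$, because $w_\beta(T)\le c$. So the system defines a
$w_\beta$-plane of type $T$ in $P_\beta$.

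As the data vary, we obtain fewer than $\cont$ planes. They are fibers of
countably many linear maps, since the old points affect only the right-hand
sides. Every fiber of these maps is a $w_\beta$-plane. As $K$ is $w_\beta$-large,
\ref{perfect} gives a point $x\in K$ lying on none of the planes obtained. With
this choice no forbidden tuple appears. Tuples are finite, so none appears at
limit stages either. This proves a.

\smallskip
{\it Step 3: the spaces.}
Let $X_i$ be the topological sum of the $X_s$ over all slots of color $i$. This
is a countable sum, and it is nonempty by b. If $d\le k$, then every $X_s$ embeds
in $\R^{k+1}$, and so does $X_i$.

Let $n\ne0$. The space $X^n$ is the topological sum of countably many products
$$X_\sigma=X_{s_1}\times\dots\times X_{s_r},$$
where $\sigma=(s_1,\dots,s_r)$ has exactly $n(i)$ terms of color $i$ for each
$i$.

\smallskip
{\it Step 4: the upper bound.}
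Divide $X_\sigma$ into finitely many sets according to which pairs of entries of
a tuple coincide. Each of these sets is the intersection of a closed set and an
open set, so it is an $F_\sigma$-set. Deleting repeated entries maps it
homeomorphically onto a set of tuples with pairwise distinct entries in
$X_{\sigma'}$, where $\sigma'$ is a subsequence of $\sigma$. By a., none of these
tuples is $d(\sigma')$-bad. So the set has dimension at most
$d(\sigma')\le d(n)$. Part 2 of \ref{classical} gives $\dim X^n\le d(n)$.

\smallskip
{\it Step 5: the lower bound.}
Let $c\le d(n)$ be finite and let $\beta=(n,c)$. The space $X^n$ contains
$\prod_{s\in M_\beta}X_s$ as a closed and open subset. By b.\ and \ref{lower},
$\dim_GX^n\ge c$. Therefore
$$d(n)\le\dim_GX^n\le\dim X^n\le d(n).$$
The case $n=0$ is trivial.
\end{proof}

\section{Applications}

Taking $I$ to be a point in \ref{necessary} and \ref{main} solves the problem
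studied in \cite{K2}.

\begin{Thm}[Dimensions of powers]\label{powers}
For a sequence $d_1,d_2,\dots$ in $\N\cup\{\infty\}$ the following conditions are
equivalent:

1. There is a space $X$ with $\dim X^n=d_n$ for all $n\ge1$.

2. There is a space $X$ with $\dim X^n=\dim_GX^n=d_n$ for all $n\ge1$ and all
$G\ne0$.

3. $d_m\le d_{m+n}\le d_m+d_n$ for all $m,n\ge1$.
\end{Thm}

The three examples of Section 2 give the following.

\begin{Cor}\label{examples}\leavevmode

1. For all $k,m\ge1$ there is $X\subset\R^{2k+1}$ with $\dim X^n=k$ for
$1\le n\le m$ and $\dim X^n=2k$ for $n>m$.

2. For every real $\alpha\ge0$ there is $X$ with
$\dim X^n=\lceil\alpha n\rceil$ for all $n$. There is also $X$ with
$\dim X^n=\lceil\log(n+1)\rceil$ for all $n$.

3. For every countable simple graph there are spaces $X_i$, indexed by its
vertices, such that $\dim\prod_{i\in S}X_i$ is the chromatic number of the
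subgraph induced on $S$, for every finite set $S$ of vertices.
\end{Cor}

Next we show that nothing like Bockstein's formulae holds for non-compact
factors, even if the cohomological dimensions of all proper subproducts are
given.

\begin{Cor}\label{noformula}
Let $M$ be a finite set with at least two elements, and let $Y_s$, $s\in M$, be
finite-dimensional spaces. Put $w(A)=\dim\prod_{s\in A}Y_s$. Suppose an integer
$c$ satisfies
$$\max_{A\subsetneq M}w(A)\le c\le
\min_{\emptyset\ne A\subsetneq M}\bigl(w(A)+w(M\setminus A)\bigr).$$
Then there are spaces $X_s$ such that, for all $G\ne0$,
$$\dim\prod_{s\in A}X_s=\dim_G\prod_{s\in A}X_s=w(A)\quad\text{for }A\subsetneq M,
\qquad\dim\prod_{s\in M}X_s=c.$$
\end{Cor}

\begin{proof}
Change the value of $w$ at $M$ to $c$. The two inequalities show that the result
is a monotone weight $w'$. Apply \ref{main} to
$d(n)=w'(\operatorname{supp}n)$.
\end{proof}

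In Section 2 of \cite{Dy}, a valuation is required to satisfy
$v(ab)\ge v(a)+v(b)$. For the valuation $-\dim$ on nonempty separable metrizable
spaces, this axiom and the subspace inequality are a complete list of
multiplicative laws.

\begin{Thm}\label{valuations}
Let $\mathcal A$ be a countable commutative semigroup. Suppose
$v\colon\mathcal A\to\{0,-1,-2,\dots,-\infty\}$ satisfies
$$v(a)+v(b)\le v(ab)\le v(a)\quad\text{for all }a,b.$$
Then there are spaces $X_a$, $a\in\mathcal A$, such that
$$\dim(X_{a_1}\times\dots\times X_{a_r})=-v(a_1\cdots a_r)$$
for all $a_1,\dots,a_r\in\mathcal A$.
\end{Thm}

\begin{proof}
Take $I=\mathcal A$, and put $d(n)=-v\bigl(\prod_aa^{n(a)}\bigr)$ for $n\ne0$ and
$d(0)=0$. This function is admissible.
\end{proof}

Write $X\sim Y$ if $\dim(X\times T)=\dim(Y\times T)$ for all separable metrizable
$T$. With $X$, $Y$, and $T$ restricted to finite-dimensional compacta, this is
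the unpointed form of the relation defining the Kuzminov Algebra, and the class
of $X$ is determined by the numbers $\dim_GX$ (see Section 11 of \cite{Dy}).

\begin{Cor}\label{continuum}
There are $\cont$ pairwise inequivalent spaces $X$ such that $\dim X=\dim_GX=1$
for all $G\ne0$.
\end{Cor}

\begin{proof}
If $X\sim Y$, then replacing one factor at a time gives $\dim X^n=\dim Y^n$ for
all $n$. Apply \ref{powers} to the sequences $d_n=\lceil\alpha n\rceil$,
$0<\alpha\le1$.
\end{proof}

Finally, for projections in place of products no transfinite induction is
needed, and the example is an explicit $G_\delta$-set.

\begin{Thm}\label{projections}
Let $w$ be a monotone weight on a nonempty finite set $M$, and let $N=w(M)+1$.
There is a $G_\delta$-set $Z\subset(\R^N)^M$ such that, for every nonempty
$S\subset M$ and every $G\ne0$, the projection $\pi_S(Z)\subset(\R^N)^S$
satisfies
$$\dim\pi_S(Z)=\dim_G\pi_S(Z)=w(S).$$
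\end{Thm}

\begin{proof}
Order $M$. Let $Z$ consist of those $x$ for which no projection $\pi_T(x)$,
$T\ne\emptyset$, is $w(T)$-bad. This is the complement of countably many
$w$-planes, and $\dim\pi_S(Z)\le w(S)$.

Fix $y\in Z$, and identify $(\R^N)^S$ with the set of points which agree with $y$
outside $S$. A deleted plane of type $T$ misses this set if $T\cap S=\emptyset$.
Otherwise, keeping $w(T\cap S)+1$ of its equations shows that its intersection
with this set lies in a $w$-plane of type $T\cap S$. Thus $\pi_S(Z)$ contains the
complement of countably many $w$-planes in $(\R^N)^S$. Apply \ref{lower} to the
restriction of $w$ to the subsets of $S$.
\end{proof}

\begin{Rem}
The examples in \cite{K1} are completely metrizable, whereas the construction in
\ref{main} uses a well-ordering of the reals. We do not know whether every
admissible function is the product function of a family of completely metrizable
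separable spaces.
\end{Rem}

\end{document}
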